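\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lem}{Lemma}
\newtheorem{ther}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{deft}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Adaptive Polar Codes for Lossy Compression\\ near the Sphere-Covering Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit quantizer that maps \emph{every} vector of the $N$-dimensional ball of radius $\sqrt{N\sigma^2}$ to a codeword within distance $\sqrt{N\Delta}$. For any $\epsilon>0$, its rate exceeds the volume bound $\frac12\log(\sigma^2/\Delta)$ by $O(N^{-1/2+\epsilon})$, and the expected complexity of encoding and decoding is $O(N\log^2N)$. The decoder is deterministic and shares no randomness with the encoder. With complexity $N(\log N)^{O(1)}$, the gap becomes $N^{-1/2+o(1)}$. For a memoryless Gaussian source, this gives the optimal scaling exponent $2$ under the excess-distortion criterion, together with the optimal large- and moderate-deviation exponents, including their constants. A variant that stores a random table has gap $o(N^{-1/2})$, and so attains the dispersion of the Gaussian source, in time $2^{N^{o(1)}}$. The main tool is a polar code whose tree is chosen by the encoder, and which samples from any product distribution with the correct marginals on pairs.
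\end{abstract}

\section{Introduction}

A vector quantizer is judged by its rate, its distortion, and the work needed to find a codeword. For an i.i.d.\ Gaussian source of variance $\sigma_s^2$ under squared error, the first two are tied together by the rate-distortion function
\begin{equation}\label{eq:rd}
R(\Delta)=\frac12\log\frac{\sigma_s^2}{\Delta},\qquad 0<\Delta<\sigma_s^2 .
\end{equation}
Random codes approach this bound quickly as the block length $N$ grows, but they must be searched exhaustively. The structured codes that can be searched quickly have so far approached it much more slowly.

Liu, Shi and Ling \cite[Theorem 4]{LSL} proved that polar lattices attain \eqref{eq:rd} with $O(N\log^2N)$ operations. Their theorem concerns a fixed rate $R>R(\Delta)$, and its proof bounds the expected distortion by $\Delta+O(N^22^{-N^\beta})$ for $\beta<1/2$. It does not say how fast $R$ may approach $R(\Delta)$. Its frozen bits are either shared random bits or are fixed by an averaging argument.

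In this paper we keep the same order of complexity and reduce the gap to $O(N^{-1/2+\epsilon})$. We also replace the guarantee on average by a guarantee for each vector in a ball. A Gaussian source block is then reproduced badly only when its norm is too large, and no code of comparable rate can avoid that event. This is why the optimal deviation exponents follow.

The construction lets the encoder design the polar code. At each node of the polarization tree, the encoder inspects the actual input, decides whether to stop or to polarize further, and writes down its decision together with a short seed. Only about $\sqrt N$ nodes are visited, so these descriptions are cheap. The seeds take the place of both the randomness of the source and the shared frozen bits. They are too short to make the reconstruction symbols independent, but they make them pairwise independent, which is enough.

\subsection{Contributions}
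There are three results.
\begin{itemize}
\item An explicit covering of the ball (Theorem \ref{thm:main}), with rate $\frac12\log(\sigma^2/\Delta)+O(N^{-1/2+\epsilon})$ and expected complexity $O(N\log^2N)$, or with gap $N^{-1/2+o(1)}$ and complexity $N(\log N)^{O(1)}$. It needs no code construction, stored table or shared randomness. The encoder tosses private coins, which do not affect the validity of its output.
\item Consequences for the Gaussian source (Corollary \ref{cor:gauss}). The expected distortion at rate $R$ is $\sigma_s^22^{-2R}(1+O(N^{-1/2+\epsilon}))$. At any bounded rate above $R(\Delta)+N^{-1/2+\epsilon}$, the logarithm of the excess-distortion probability is asymptotic to that of the best code of the same rate and length.
\item A trade-off between gap and complexity (Theorem \ref{thm:trade}), which attains the optimal second-order rate in time $2^{N^{o(1)}}$.
\end{itemize}
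The exponent $1/2$ is optimal when the excess-distortion probability is held at a constant below $1/2$. For covering and for expected distortion, unrestricted codes do better, with gap $O(\log N/N)$ \cite{Rogers}. We do not reach that gap, or even $o(N^{-1/2})$, in polynomial time.

\subsection{Relation to Prior Works}
Polar codes \cite{Arikan} were applied to lossy compression by Korada and Urbanke \cite{KU}, who introduced encoding by randomized rounding. The Gaussian constructions \cite{LSL,LLLB} use Ar{\i}kan's $2\times2$ kernel. Finite-length analyses of this kernel give gaps $N^{-1/\mu}$, where the scaling exponent $\mu$ for binary symmetric-output channels lies between $3.579$ and $4.63$ \cite{HAU,WLVG}. See \cite{GB} for binary lossy coding and \cite{FT} for the Gaussian channel.

Large kernels bring $\mu$ arbitrarily close to $2$ \cite{FHMV,GRY,WD}. The closest earlier result is in Wang's dissertation \cite{Wang}, which includes lossy compression over finite alphabets. It obtains gap $N^{-\rho}$ and an error term $\exp(-N^\pi)$ whenever $\pi+2\rho<1$, with complexity $O(N\log N)$. That guarantee is an average over a memoryless source, and it matches random codes at the level of $\log(-\log P_e)$. From \cite{GRY,WD,Wang} we borrow the use of a fresh random kernel at each node, the pruning of the tree, and a potential of the form $\min(x,1-x)^\alpha$. Lemma \ref{lem:kernel} is a version of their one-step estimates, and we prove it in full. The new elements are the input-dependent tree, the pairwise exact sampling that removes shared randomness, and the resulting worst-case covering.

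Sending corrections to frozen bits is the idea of the channel simulation scheme of Sriramu, Barsz, Polito and Wagner \cite{PolarSim}. It was extended to non-identical channels by means of a random permutation in \cite{SoftBinary}. Zhao and Li \cite{ZL1,ZL2} combine linear codes with rejection sampling. All these schemes use common randomness, and to our knowledge their polynomial-time versions are proved optimal only to first order.

Sparse regression codes \cite{VST} and the scheme of No and Weissman \cite{NW} run in polynomial time and tolerate non-Gaussian inputs, but their proven gaps decay only logarithmically. Our Steps 1 and 3 in Section \ref{sec:quant} describe a large coordinate, as in \cite{NW}. Exhaustive search on sub-blocks of length $w$ gives a gap of order $\log w/w$. This preserves second-order performance when $w$ is somewhat larger than $\sqrt N$ (compare \cite{KW}), at a cost exponential in $w$.

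The optimal limits for the Gaussian source are known. They are the excess-distortion exponent \cite{Marton,IK}, the moderate-deviation constant \cite{Tan}, and the dispersion \cite{IngK,KV}.

\subsection{Outline of the Paper}
Section \ref{sec:back} recalls the volume bound and states the kernel estimate. Section \ref{sec:bits} constructs the coder for independent bits. Section \ref{sec:quant} builds the quantizer and gives the main theorem. Section \ref{sec:trade} gives the trade-off, and Section \ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\subsection{Notations}
We write $\log$ for the binary logarithm, $\ln$ for the natural one, $[n]=\{1,\dots,n\}$, and $x^+=\max(x,0)$. The length of a string $c$ is $|c|$. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $h_2$ is the binary entropy function. For a distribution $p$ on $\F$, let
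\[
\vartheta(p)=2\min\{p(0),p(1)\},
\]
which is $0$ for a constant bit and $1$ for a uniform bit. A \emph{mode} of $p$ is a most likely value, with ties resolved in a fixed way.

As is usual for successive cancellation, complexity counts real arithmetic operations. An evaluation of $\exp$, $\ln$, $\Phi$ or $\Phi^{-1}$, a draw of a uniform random number, and an operation on $O(\log N)$-bit integers also count as one operation each.

\section{Background}\label{sec:back}

\subsection{Covering codes and the volume bound}

\begin{deft}[Covering code]
An $(N,R,\sigma,\Delta)$ covering code consists of a deterministic decoder $\{0,1\}^{\lfloor NR\rfloor}\to\R^N$ and a randomized encoder with the following property. On every $y\in\R^N$ with $\|y\|^2\le N\sigma^2$, the encoder halts with probability one, and its output always decodes to a vector $\hat y$ with $\|y-\hat y\|^2\le N\Delta$. The \emph{gap} of the code is $R-\frac12\log(\sigma^2/\Delta)$.
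\end{deft}

Comparing volumes shows that the gap is nonnegative. For the Gaussian source $Y\in\R^N$, let $P_e=\Pr\{\|Y-\hat Y\|^2>N\Delta\}$ be the excess-distortion probability, and put
\[
T_N(g)=\Pr\{\|Y\|^2>N\sigma_s^22^{2g}\}.
\]
The following standard fact reduces source coding to covering.

\begin{prop}\label{prop:volume}
Let $R=R(\Delta)+g$. Every code of rate $R$ has $P_e\ge T_N(g)$. An $(N,R,\sigma,\Delta)$ covering code with gap $\delta$ gives $P_e\le T_N(g-\delta)$.
\end{prop}
\begin{IEEEproof}
The balls of radius $\sqrt{N\Delta}$ around the codewords have total volume at most that of a ball of radius $2^R\sqrt{N\Delta}=2^g\sqrt{N\sigma_s^2}$. Among sets of a given volume, the centered ball has the largest Gaussian measure. This proves the first claim. For the second, $\sigma^2=\sigma_s^22^{2(g-\delta)}$, and every vector in the ball is reproduced within distortion $\Delta$. Vectors outside the ball are encoded arbitrarily.
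\end{IEEEproof}

\subsection{Polarization by a random kernel}
For an integer $\ell\ge16$, define
\[
\alpha=\frac1{\log\ell},\qquad \psi(x)=\min(x,1-x)^\alpha,\qquad
\lambda=150\sqrt\ell\log\ell,\qquad \kappa(\ell)=\frac{\log(300\log\ell)}{\log\ell}.
\]
The function $\psi$ is concave on $[0,1]$, and $\kappa(\ell)\to0$ as $\ell\to\infty$. The next lemma says that a random kernel leaves only about $\sqrt\ell$ of its $\ell$ outputs unpolarized. Its proof is in Appendix \ref{app:kernel}.

\begin{lem}\label{lem:kernel}
Let $P_1,\dots,P_\ell$ be independent random distributions on $\F$. Given these, let $X\in\F^\ell$ have the product law $P=P_1\times\dots\times P_\ell$. Let $G$ be an independent, uniformly random invertible $\ell\times\ell$ matrix over $\F$, and let $U=GX$. Write $Q_i$ for the conditional law of $U_i$ given $(P,G,U_1,\dots,U_{i-1})$, and put
\[
\theta=\frac1\ell\sum_{i=1}^\ell\E\,\vartheta(P_i),\qquad \theta_i=\E\,\vartheta(Q_i).
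\]
Then $\sum_{i=1}^\ell\psi(\theta_i)\le\lambda\,\psi(\theta)$.
\end{lem}

\section{Adaptive Polar Coding of Independent Bits}\label{sec:bits}

The encoder is given distributions $p=(p_1,\dots,p_N)$ on $\F$, which the decoder does not know. It has to describe a string $X$ that resembles a sample from their product. The ideal length of such a description is
\[
\imath_p(X)=\sum_{j=1}^N\log\big(2p_j(X_j)\big),
\]
so that a constant bit costs one and a uniform bit costs nothing.

The coder has two parameters, the kernel size $\ell$ and the leaf length $w\le N$. The main theorem uses only $w=1$. Let $n=w\ell^t$, where $t\ge0$ is the least integer for which $n\ge N$. Pad the input to length $n$ with uniform distributions. This does not change $\imath_p$, and the decoder discards the extra bits.

The coder is recursive, and we call each invocation a \emph{node}. A node receives $m$ distributions $p_1,\dots,p_m$, where $m/w$ is a power of $\ell$, and computes its \emph{statistic}
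\[
\theta=\frac1m\sum_{j=1}^m\vartheta(p_j).
\]
It applies the first of the following four rules whose condition holds, and writes two bits to name that rule.

\begin{enumerate}
\item[(D)] \emph{Nearly constant bits: $\theta\le1/m$.} Draw $X_j\sim p_j$ independently and write all $m$ bits.

\item[(F)] \emph{Nearly uniform bits: $1-\theta\le1/m$.} Let $f=\lceil\log m\rceil$, and let $e_j\in\F^{f+1}$ be a $1$ followed by the binary expansion of $j-1$. Draw a uniform $s\in\F^{f+1}$, write it, and put $B_j=\langle s,e_j\rangle$. Independently for each $j$ such that $B_j$ is not the mode of $p_j$, flip $B_j$ with probability $1-\vartheta(p_j)$. The result is $X$. For each flipped position write a $1$ and its $f$-bit index, and end the list with a $0$.

\item[(L)] \emph{Leaf: $m=w$.} Each possible leaf has its own independent, uniformly random ordering of $\F^w$, known to both sides. Write $p(x)=\prod_jp_j(x_j)$. Draw $X'\sim p$ and then $\tau$ uniformly from $(0,p(X'))$. Let $X$ be the first element of $A_\tau=\{x:p(x)>\tau\}$ in the ordering. Write its position $k$ with $\log k+O(\log w)$ bits, by first writing $\lfloor\log k\rfloor$.

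\item[(S)] \emph{Split.} Let $M=m/\ell$ and index the inputs by $(i,j)\in[\ell]\times\mathbb Z_M$. Draw independent uniform shifts $s_1,\dots,s_\ell\in\mathbb Z_M$ and a uniform invertible matrix $G$, and write them. \emph{Column} $j$ consists of the positions $(i,j+s_i)$, $i\in[\ell]$. Let $\mu_j$ be the law of $Gx$ when $x$ has independent coordinates $x_i\sim p_{i,j+s_i}$. For $i=1,\dots,\ell$ in turn, call the coder on the $M$ distributions
\[
q_{i,j}=\mu_j(\,\cdot\mid U_{1,j},\dots,U_{i-1,j}),\qquad j\in\mathbb Z_M,
\]
and denote its output by $(U_{i,j})_{j\in\mathbb Z_M}$. Here $q_{i,j}$ is the law of the $i$-th coordinate given the earlier ones. Finally, set column $j$ of $X$ equal to $G^{-1}(U_{1,j},\dots,U_{\ell,j})^{\mathsf T}$.
\end{enumerate}

When $m=1$, rule (D) always applies. Thus for $w=1$ rule (L) is never used, and nothing is shared between the encoder and the decoder. Rule (L) is slice sampling \cite{Neal} combined with the usual rejection method of channel simulation \cite{HJMR}. In all cases the decoder can follow the tree, recover $X$, and recognize the end of the description, without knowing $p$.

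The proof of the following theorem is given in Appendix \ref{app:bits}.

\begin{ther}\label{thm:bits}
Let $16\le\ell\le N$ and $1\le w\le N$. There is an absolute constant $C\ge1$ such that, for every input $p$, the description $c$ and the output $X$ satisfy the following.
\begin{enumerate}
\item[(a)] The bits $X_j$ are pairwise independent, and $X_j\sim p_j$.
\item[(b)] $\E\big(|c|-\imath_p(X)\big)^+\le L$, where
\begin{equation}\label{eq:L}
L=C\,\ell^3N^{\kappa(\ell)}\sqrt{N/w}\,\log N .
\end{equation}
\item[(c)] Encoding and decoding take $2^{O(\ell+w)}N\log N$ operations in expectation.
\end{enumerate}
Probabilities are over the encoder's coins and, if $w>1$, over the orderings.
\end{ther}

\begin{rem}
Theorem \ref{thm:bits} already gives explicit binary covering codes. Fix $\gamma\in(0,1/2)$ and $y\in\F^N$, take $w=1$, and let $p_j$ put mass $\gamma'=\gamma-N^{-1/2}$ on $1-y_j$. By Chebyshev's inequality, the Hamming distance from $X$ to $y$ is within $\sqrt N$ of $\gamma'N$ with probability at least $3/4$. In that case it is at most $\gamma N$, and $\imath_p(X)=N(1-h_2(\gamma))+O(\sqrt N)$. Also $|c|\le\imath_p(X)+4L$ with probability at least $3/4$. Repeating until both events occur covers the whole cube with radius $\gamma N$, at rate $1-h_2(\gamma)+O(N^{-1/2+\epsilon})$ for a suitable constant $\ell$, in expected time $O(N\log N)$.
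\end{rem}

\section{Adaptive Polar Codes for Quantization}\label{sec:quant}

Fix $K>1$ and suppose that $\Delta<\sigma^2\le K\Delta$. From here on, implied constants may depend on $K$, and $N$ is sufficiently large in terms of $K$. Rescale so that $\Delta=1$. The encoder subtracts a sequence of vectors from $y$, and the decoder adds them up. Progress is measured by
\[
\rho(y)=\frac N2\ln\frac{\|y\|^2}{N},
\]
and the work is finished when $\rho(y)\le0$. Ideally, a unit decrease of $\rho$ costs $\log e$ bits.

We turn uniform bits into a Gaussian constellation by Gallager's mapping \cite{Gallager}. Put
\[
\Gamma=\sqrt{8K\ln N},\qquad B=\Gamma+2\sqrt{\ln N},
\]
and let $r$ be the least integer such that $2^{-r}\le N^{-2}\varphi(B+1)$. Then $r=O(\log N)$. Divide $\R$ into consecutive intervals $I_0,\dots,I_{2^r-1}$ of standard Gaussian measure $2^{-r}$ each, and represent $I_h$ by the point $\bar\xi_h=\Phi^{-1}\big((h+\frac12)2^{-r}\big)$.

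A \emph{polar stage} acts on a vector $y$ as follows. It writes $k=\lceil\rho(y)\rceil$ with $\lceil2\log N\rceil$ bits, and sets
\begin{equation}\label{eq:param}
s=e^{k/N},\qquad v=y/s,\qquad g=k-7\sqrt k,\qquad b=e^{-2g/N},\qquad a=\sqrt{1-b}.
\end{equation}
Let $\nu_j(h)$ be the probability of $I_h$ under $\mathcal N(av_j,b)$. This Gaussian is the forward test channel for distortion $b$, normalized so that the reconstruction has unit variance. The stage produces indices $H_1,\dots,H_N$ in $r$ levels, most significant bit first. At each level it calls the coder of Section \ref{sec:bits}, where $p_j$ is the conditional law under $\nu_j$ of the next bit of $H_j$, given the bits of $H_j$ already produced. Each $p_j$ is computed with $O(1)$ evaluations of $\Phi$ and $\Phi^{-1}$. The new residual is
\[
y'_j=y_j-sa\,\bar\xi_{H_j},\qquad j\in[N].
\]
The decoder can compute the subtracted vector from $k$ and the $H_j$. The next lemma is proved in Appendix \ref{app:stage}.

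\begin{lem}\label{lem:stage}
Suppose that $\|y\|^2\le KN$, $\|y\|_\infty\le\Gamma$ and $\rho(y)\ge100$. With probability at least $1/2$, the description $c$ and the residual $y'$ of a polar stage satisfy
\begin{equation}\label{eq:accept}
0\le\rho(y')\le15\sqrt{\rho(y)},\qquad
|c|\le\big(\rho(y)-\rho(y')\big)\log e+6rL .
\end{equation}
\end{lem}

The encoder can check \eqref{eq:accept}, and we call a stage \emph{accepted} if it holds. The complete encoder repeats the first applicable step below for as long as $\rho(y)>0$. It writes two bits before each step to name it, and two bits to mark the end.
\begin{enumerate}
\item[1)] If $|y_j|\ge\Gamma$ for some $j$, write $j$ and the sign of $y_j$, and move $y_j$ towards zero by $\Gamma$.
\item[2)] If $\rho(y)>L$, attempt polar stages until one is accepted. Write its description and replace $y$ by $y'$.
\item[3)] Otherwise choose $j$ with $|y_j|>1$, which exists because $\|y\|^2>N$. Write $j$ and the sign of $y_j$, and move $y_j$ towards zero by $1$.
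\end{enumerate}

\begin{lem}\label{lem:loop}
Let $\|y\|^2\le N\sigma^2$ with $1<\sigma^2\le K$. The encoder uses at most $S$ accepted stages, where $S=1$ if $w=1$, and $S=\lceil\log\log(N\ln K)\rceil$ in general. It ends with a residual of squared norm at most $N$, and writes at most
\[
\frac N2\log\sigma^2+O(SL\log N)
\]
bits. Steps 1 and 3 take $O(SN\log N)$ operations in total.
\end{lem}
\begin{IEEEproof}
Since $L\ge450$, every step decreases $\rho$. Hence $\|y\|^2\le KN$ throughout, and Lemma \ref{lem:stage} applies at each use of Step 2. An accepted stage replaces $\rho/225$ by at most its square root. Initially $\rho/225\le N\ln K$, so $\rho\le450\le L$ after $\lceil\log\log(N\ln K)\rceil$ stages. If $w=1$, one stage already gives $\rho=O(\sqrt N)\le L$.

Step 1 lowers $\|y\|^2$ by at least $\Gamma^2$, and so lowers $\rho$ by at least $\Gamma^2/(2K)=4\ln N$. It costs $\lceil\log N\rceil+3\le4\log N$ bits, which is at most $\log e$ times this decrease. Apart from the last step of the algorithm, the decreases of $\rho$ sum to at most $\frac N2\ln\sigma^2$. An accepted stage never makes $\rho$ negative. Together with \eqref{eq:accept}, this shows that Steps 1 and 2 cost at most $\frac N2\log\sigma^2+O(SrL)$ bits in all.

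Once Step 3 is used, only Step 3 follows. At that moment
\[
\|y\|^2-N=N(e^{2\rho/N}-1)\le2\rho\,e^{2\rho/N}\le2KL .
\]
Each use lowers $\|y\|^2$ by more than $1$, so Step 3 costs $O(L\log N)$ bits in all. Finally, Steps 1 and 3 are used at most $KN$ times. They can be carried out with a heap that is rebuilt after each stage.
\end{IEEEproof}

We can now state the main theorem.

\begin{ther}\label{thm:main}
Let $\Delta<\sigma^2\le K\Delta$ and $16\le\ell\le N$. The construction with $w=1$ is an $(N,R,\sigma,\Delta)$ covering code with
\[
R=\frac12\log\frac{\sigma^2}{\Delta}+O\big(\ell^3N^{-1/2+\kappa(\ell)}\log^2N\big).
\]
For every input in the ball, encoding and decoding take $2^{O(\ell)}N\log^2N$ operations in expectation. In particular:
\begin{enumerate}
\item[(a)] for every $\epsilon>0$, a gap $O(N^{-1/2+\epsilon})$ is achieved with $O(N\log^2N)$ operations;
\item[(b)] a gap $N^{-1/2+o(1)}$ is achieved with $N(\log N)^{O(1)}$ operations.
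\end{enumerate}
\end{ther}
\begin{IEEEproof}
Pad each description to the length bound of Lemma \ref{lem:loop}, and let the decoder output $0$ on malformed strings. The rate then follows from \eqref{eq:L}. At most one stage is accepted, and by Lemma \ref{lem:stage} it takes at most two attempts on average. Each attempt makes $r=O(\log N)$ calls to the binary coder, so Theorem \ref{thm:bits}(c) gives the complexity. For (a), take a constant $\ell$ with $\kappa(\ell)<\epsilon$. For (b), take $\ell=\max\{16,\lceil\log\log N\rceil\}$.
\end{IEEEproof}

Let $\delta_N$ denote the bound on the gap in part (a) or part (b), with $K$ large enough for the rates considered below. Then $\delta_N\to0$ and $\delta_N\sqrt N\to\infty$. Put
\[
E(g)=\tfrac12\big(2^{2g}-1\big)-g\ln2 .
\]
This is the optimal excess-distortion exponent \cite{IK}. As $g\to0$ we have $E(g)\sim(g\ln2)^2$, which is the optimal moderate-deviation behavior \cite{Tan}.

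\begin{cor}\label{cor:gauss}
For the i.i.d.\ Gaussian source, the following hold with the complexity of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] Let $0<\Delta<\sigma_s^2$, and let $g_N\ge0$ be bounded. At rate $R(\Delta)+g_N$,
\[
T_N(g_N)\le P_e\le T_N(g_N-\delta_N).
\]
If $g_N/\delta_N\to\infty$, then $-\ln P_e\sim NE(g_N)$, and no code of the same rate does better asymptotically.
\item[(b)] At any fixed rate $R>0$, the expected distortion per symbol is at most $\sigma_s^22^{-2R}\big(1+O(\delta_N)\big)$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
(a) The two inequalities are Proposition \ref{prop:volume}. The large- and moderate-deviation theorems for sums of i.i.d.\ $\chi^2$ variables \cite[Theorems 2.2.3 and 3.7.1]{DZ} give $-\ln T_N(x_N)\sim NE(x_N)$ whenever $x_N$ is bounded and $x_N\sqrt N\to\infty$. Apply this to $g_N$ and to $g_N-\delta_N$, and note that $E(g_N-\delta_N)\sim E(g_N)$.

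(b) Let $h=\lceil\|Y\|^2/\sigma_s^2\rceil$. If $h\notin[2N]$, write a flag and reconstruct $0$. Otherwise write $h$, and use the covering code with $\sigma^2=h\sigma_s^2/N$ and target distortion $\sigma^22^{-2R'}$, where $R'=R-\delta_N-\lceil\log(2N+1)\rceil/N$. Since $\E h\le N+1$, the expected distortion is at most
\[
\sigma_s^22^{-2R'}\Big(1+\frac1N\Big)+\frac1N\E\big[\|Y\|^2\one\{h>2N\}\big].
\]
The last term is exponentially small in $N$.
\end{IEEEproof}

\begin{rem}
At a fixed rate $R>R(\Delta)$, part (b) puts the expected distortion strictly below $\Delta$ for large $N$. It therefore implies the rate-distortion assertion of \cite[Theorem 4]{LSL}. Unlike the codebook there, ours is not contained in a shifted polar lattice fixed in advance, because the frozen positions depend on the input.
\end{rem}

\begin{rem}
For constant $g_N$, any covering with a vanishing gap attains the exponent in part (a). The strength of Theorem \ref{thm:main} is that the optimal exponent persists down to $g_N=N^{-1/2+o(1)}$. This range cannot be enlarged beyond the $o(1)$ term, since $T_N(g_N)$ stays bounded away from zero when $g_N=O(N^{-1/2})$.
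\end{rem}

\section{Attaining the Dispersion in Subexponential Time}\label{sec:trade}

To attain the optimal second-order rate, the gap must be $o(N^{-1/2})$. By \eqref{eq:L}, long leaves reduce the gap by a factor $\sqrt w$, and this soon outweighs the factor $N^{\kappa(\ell)}$. The orderings used at the leaves can be fixed once and for all by Newman's argument \cite{Newman}. Write
\[
\omega_N=\sqrt{\log N\,\log\log N}.
\]
The next theorem is proved in Appendix \ref{app:trade}.

\begin{ther}\label{thm:trade}
Let $\Delta<\sigma^2\le K\Delta$, and let $w$ be an integer with $2^{\omega_N}\le w\le N$. There is an $(N,R,\sigma,\Delta)$ covering code with
\[
R=\frac12\log\frac{\sigma^2}{\Delta}+\frac{2^{O(\omega_N)}}{\sqrt{Nw}},
\]
whose encoder and decoder take $2^{O(w)}$ operations in expectation on every input in the ball. The code is specified by a table of $2^{O(w)}$ bits. With probability at least $1-2^{-N}$, a randomly drawn table works for all inputs simultaneously.
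\end{ther}

\begin{cor}
Fix $0<\Delta<\sigma_s^2$ and $\varepsilon\in(0,1)$. The Gaussian source can be compressed with $P_e\le\varepsilon$ at rate
\[
R(\Delta)+\frac{\log e}{\sqrt{2N}}\,\Phi^{-1}(1-\varepsilon)+o(N^{-1/2}),
\]
with expected complexity $\exp\big(2^{O(\omega_N)}\big)=2^{N^{o(1)}}$. The second term is optimal.
\end{cor}
\begin{IEEEproof}
Take $w=\lceil2^{C'\omega_N}\rceil$ with $C'$ a large constant, so that the gap is $o(N^{-1/2})$. By the central limit theorem, the solution of $T_N(g)=\varepsilon$ is $g=(\log e)\,\Phi^{-1}(1-\varepsilon)/\sqrt{2N}+o(N^{-1/2})$. Both claims now follow from Proposition \ref{prop:volume}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}

Letting the encoder choose the polarization tree gives a quasi-linear-time covering of the ball within $N^{-1/2+o(1)}$ of the volume bound, and with it the optimal deviation exponents of the Gaussian source. The results are asymptotic. The kernel sizes required by our estimates are far too large for practice.

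The main open problem is to achieve a gap $o(N^{-1/2})$, and ultimately $O(\log N/N)$, in polynomial time. Our analysis stops at $N^{-1/2}$ because it allows about $\sqrt N$ nodes and charges a few bits to each. This is a limit of the argument, and we have no lower bound for general algorithms. It also remains open here whether the table in Theorem \ref{thm:trade} can be made explicit, whether a lattice can achieve Theorem \ref{thm:main}, and whether the same gap can be reached in the Wyner--Ziv and Gelfand--Pinsker problems treated in \cite{LSL}.

\appendices

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}
\begin{IEEEproof}
For each fixed $z\ne0$, the vector $Gz$ is uniform on the nonzero vectors. We derive two hashing bounds from this.

\emph{An upper bound on $\theta_i$.} The number $\theta_i/2$ is the least error probability in guessing $U_i$ from $(P,G,U_1,\dots,U_{i-1})$. Order $\F^\ell$ in any way that depends only on $P$, and let $\rk(x)\ge1$ be the position of $x$. Guess $(Gx)_i$, where $x$ is the first vector consistent with $U_1,\dots,U_{i-1}$. A given $x\ne X$ is consistent with probability at most $2^{1-i}$. Hence
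\begin{equation}\label{eq:up}
\theta_i\le2\,\E\min\big\{1,\,2^{1-i}(\rk(X)-1)\big\}.
\end{equation}

\emph{An upper bound on $1-\theta_i$.} For $\mu:\F^\ell\to\R$, define the seminorm
\[
\|\mu\|_{(i)}=\sum_{u\in\F^{i-1}}\bigg|\sum_{x:\,(Gx)_{1:i-1}=u}\mu(x)(-1)^{(Gx)_i}\bigg| .
\]
It is at most $\sum_x|\mu(x)|$, it vanishes on constant functions, and $1-\theta_i=\E\|P\|_{(i)}$. For $z\neq0$,
\[
\E\big[\one\{(Gz)_{1:i-1}=0\}(-1)^{(Gz)_i}\big]=\frac{(2^{\ell-i}-1)-2^{\ell-i}}{2^\ell-1}<0 .
\]
Apply the Cauchy--Schwarz inequality to the sum over $u$, expand the square, and drop the off-diagonal terms. As in the leftover hash lemma \cite{ILL}, this gives, for fixed $\mu\ge0$,
\begin{equation}\label{eq:low}
\E\|\mu\|_{(i)}\le\Big(2^{i-1}\sum_x\mu(x)^2\Big)^{1/2}.
\end{equation}

We use three elementary facts. First, $\ell^\alpha=2$ and $\alpha\le1/4$, so $(4\ell)^\alpha\le4$. Second, $\sum_{j\ge0}2^{-jx}\le2/x$ for $0<x\le1$. Third, if $W$ is a sum of independent Bernoulli variables and $\E W\le1$, then
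\begin{equation}\label{eq:bern}
\E\big[2^W\one\{W\ge1\}\big]\le2\,\E[2^W-1]\le2(e^{\E W}-1)\le4\,\E W .
\end{equation}

\emph{Case 1: $\theta\le1/\ell$.} Order the vectors by Hamming distance from the vector of modes, and let $W$ be this distance for $X$. Then $W$ is a sum of independent Bernoulli variables with $\E W=\ell\theta/2$, and $\rk(X)-1\le(\ell+1)^W\one\{W\ge1\}$. Put $\beta=1/\log(\ell+1)$ and use $\min(1,z)\le z^\beta$ in \eqref{eq:up}. By \eqref{eq:bern},
\[
\theta_i\le4\ell\theta\,2^{-(i-1)\beta}.
\]
Therefore $\sum_i\psi(\theta_i)\le8\log\ell\,\log(\ell+1)\,\psi(\theta)\le\lambda\psi(\theta)$.

\emph{Case 2: $1-\theta\le1/\ell$.} Each $P_i$ is a mixture of the uniform law, with weight $\vartheta(P_i)$, and the point mass at its mode. So $P$ is a mixture of uniform laws on subcubes. The number $W$ of fixed coordinates is a sum of independent Bernoulli variables with $\E W=\ell(1-\theta)$. A component with $W=0$ has seminorm zero, and any component has $\sum_x\mu(x)^2=2^{W-\ell}$. The triangle inequality, \eqref{eq:low} and \eqref{eq:bern} give
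\[
1-\theta_i\le4\ell(1-\theta)\,2^{-(\ell+1-i)/2}.
\]
Therefore $\sum_i\psi(\theta_i)\le16\log\ell\,\psi(\theta)\le\lambda\psi(\theta)$.

\emph{Case 3: $1/\ell<\theta<1-1/\ell$.} Here $\psi(\theta)\ge1/2$. The variables $J_i=-\log P_i(X_i)$ are independent and nonnegative, and $\E2^{J_i/2}\le\sqrt2$. We have $x^22^{x/4}\le19\cdot2^{x/2}$ for $x\ge0$. So for $|z|\le1/4$, Taylor's formula gives
\[
\E2^{zJ_i}\le1+(z\ln2)\,\E J_i+\frac{(z\ln2)^2}2\,\E\big[J_i^22^{J_i/4}\big]
\le\exp\big((z\ln2)\,\E J_i+7z^2\big).
\]
With $J=\sum_iJ_i$, $\bar J=\E J$ and $z=\ell^{-1/2}$, we obtain $\E2^{\pm z(J-\bar J)}\le e^7$.

For $i>\bar J$, order the vectors by decreasing probability, so that $\rk(X)\le1/P(X)=2^J$. Then \eqref{eq:up} gives
\[
\theta_i\le2\,\E2^{z(J+1-i)}\le4e^7\,2^{-z(i-\bar J)}.
\]
For $i\le\bar J$, put $j_0=(i+\bar J)/2$. Apply \eqref{eq:low} to $\mu=P\,\one\{P\le2^{-j_0}\}$, and bound the seminorm of $P-\mu$ by its total mass. This gives
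\[
1-\theta_i\le\Pr\{J<j_0\}+2^{(i-1-j_0)/2}\le2e^7\,2^{-z(\bar J-i)/2}.
\]
In both ranges, $\min(\theta_i,1-\theta_i)\le4e^72^{-z|i-\bar J|/2}$. Since $(4e^7)^{1/4}<9$,
\[
\sum_i\psi(\theta_i)\le9\cdot\frac8{\alpha z}=72\sqrt\ell\log\ell\le\lambda\psi(\theta).
\]
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:bits}}\label{app:bits}
\begin{IEEEproof}
\emph{Marginals.} We prove (a) for every node and every input, by induction on $m$. It is clear for rule (D).

For rule (F), any two of the vectors $e_j$ are linearly independent, so the bits $B_j$ are uniform and pairwise independent. The flips use independent coins, so the $X_j$ are pairwise independent too. The bit $X_j$ differs from the mode with probability $\vartheta(p_j)/2$, as required.

For rule (L), $\tau$ has density $|A_\tau|$ on $(0,1)$, and $X$ is uniform on $A_\tau$ given $\tau$. Hence $\Pr\{X=x\}=\int_0^1\one\{p(x)>\tau\}\,d\tau=p(x)$.

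For rule (S), condition on the shifts and on $G$, and consider two distinct columns $j$ and $j'$. By induction, given everything before the $i$-th call, $(U_{i,j},U_{i,j'})$ has law $q_{i,j}\times q_{i,j'}$. This law depends only on the earlier bits of these two columns. By the chain rule, the two columns of $U$ have joint law $\mu_j\times\mu_{j'}$. In the same way each single column has law $\mu_j$, which also covers the case $M=1$. After applying $G^{-1}$, any one or two columns of $X$ have the prescribed product law. Two positions lie in at most two columns, so (a) follows.

\emph{Cost of a terminal node.} Call $(|c|-\imath_p(X))^+$ the \emph{excess} of a node. We show that a node of type (D), (F) or (L) has expected excess $O(\log n)$ on every input.

For (D), the excess is $2-\sum_j\log p_j(X_j)$. By concavity, its mean is at most $2+m\,h_2(1/(2m))=O(\log n)$.

For (F), the expected number of flips is $m(1-\theta)/2\le1/2$, so $\E|c|=O(\log n)$. Write $\vartheta_j=\vartheta(p_j)$. Only the less likely value of $X_j$ makes $-\log(2p_j(X_j))$ positive, so
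\[
\sum_j\E\big(-\log(2p_j(X_j))\big)^+=\sum_j\frac{\vartheta_j}2\log\frac1{\vartheta_j}\le\frac{\log e}2\sum_j(1-\vartheta_j)\le1 .
\]

For (L), we have $w\ge2$ and $\imath_p(X)\ge w+\log\tau$. Thus
\[
|c|-\imath_p(X)\le O(\log w)+\log\frac{k|A_\tau|}{2^w}+\log\frac1{\tau|A_\tau|}.
\]
Given $\tau$, the mean of $k$ is $(2^w+1)/(|A_\tau|+1)\le2^w/|A_\tau|$. So the positive part of the middle term has mean at most $1$, by Jensen's inequality. The last term is nonnegative because $\tau|A_\tau|\le1$. With $\beta=1-1/w$,
\[
\E(\tau|A_\tau|)^{-\beta}=\int_0^1|A_\tau|^{1/w}\tau^{-\beta}\,d\tau\le2w .
\]
By Jensen's inequality again, the last term has mean at most $2\log(2w)$.

\emph{Cost of a split node.} Since $G$ is a bijection, the chain rule gives
\[
\imath_p(X)=\sum_{i=1}^\ell\sum_{j\in\mathbb Z_M}\log\big(2q_{i,j}(U_{i,j})\big).
\]
Hence the excess of the node is at most the sum of the excesses of its $\ell$ children, plus the $O(\ell^2+\ell\log n)$ bits that it writes itself. Let $Z$ be the number of split nodes. There are $1+\ell Z$ nodes in all. Sum over the possible nodes, conditioning for each on the history before it is called. The expected excess of the root is then
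\begin{equation}\label{eq:excess}
O(\ell^2\log n)\,(1+\E Z).
\end{equation}

\emph{Number of split nodes.} Fix the input of a split node with statistic $\theta$, and fix a column $j$. The distributions $P_i=p_{i,j+s_i}$ are independent, because the shifts are, and $\frac1\ell\sum_i\E\vartheta(P_i)=\theta$. Given the shifts and $G$, column $j$ of $U$ has law $\mu_j$, as shown above. So we are in the setting of Lemma \ref{lem:kernel}, with $Q_i=q_{i,j}$. The numbers $\theta_i=\E\vartheta(q_{i,j})$ do not depend on $j$. Therefore the statistic $\Theta_i$ of the $i$-th child has mean $\theta_i$, and by concavity
\[
\E\sum_{i=1}^\ell\psi(\Theta_i)\le\sum_{i=1}^\ell\psi(\theta_i)\le\lambda\psi(\theta).
\]
By induction, the expected sum of $\psi$ over the nodes at depth $d$ is at most $\lambda^d$. A split node has $\min(\theta,1-\theta)>1/n$, and so $\psi(\theta)>n^{-\alpha}$. Split nodes have depth less than $t$, and $t\le\alpha\log n$. Hence
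\[
1+\E Z\le2n^\alpha\lambda^t\le2\sqrt{n/w}\;(300\log\ell)^{\alpha\log n}=2\sqrt{n/w}\;n^{\kappa(\ell)}.
\]
Insert this in \eqref{eq:excess}, and use $n<\ell N$, $\ell^{\kappa(\ell)}=300\log\ell$ and $\log n\le2\log N$. This proves (b).

\emph{Complexity.} A split node computes all the $q_{i,j}$ from one table of $2^\ell$ probabilities per column. It draws $G$ by rejection, with $O(1)$ expected trials. The nodes at any one depth have total length at most $n$, and the depth is at most $t\le\log n$. A terminal node takes $O(m\log n)$ operations, or $O(w2^w)$ under rule (L). This proves (c).
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:stage}}\label{app:stage}
\begin{IEEEproof}
Write $\rho=\rho(y)$. From \eqref{eq:param} and $100\le\rho\le\frac N2\ln K$ we have $0<g\le\rho$, and
\[
N-2\le\|v\|^2\le N,\qquad |v_j|\le\Gamma,\qquad 1/K\le b<1,\qquad a^2\le2k/N .
\]

Apply Theorem \ref{thm:bits}(a) level by level, with the chain rule as in Appendix \ref{app:bits}. It shows that the $H_j$ are pairwise independent with $H_j\sim\nu_j$. The quantities $\imath_p$ of the $r$ levels add up to
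\[
\imath=\sum_{j=1}^N\log\big(2^r\nu_j(H_j)\big).
\]
For the analysis only, draw $\xi_j$ from $\mathcal N(av_j,b)$ conditioned on $I_{H_j}$, independently given the $H_j$. Then $\xi_j=av_j+\sqrt b\,Z_j$, where the $Z_j$ are pairwise independent standard Gaussians. Put
\[
D_j(x)=\frac{(v_j-ax)^2}b,\qquad V=\sum_jD_j(\xi_j)=\sum_j\big(\sqrt b\,v_j-aZ_j\big)^2 .
\]
Then $\E V=b\|v\|^2+a^2N\in[N-2,N]$. By pairwise independence,
\[
\operatorname{Var}V=4a^2b\|v\|^2+2a^4N\le4a^2N\le8k .
\]
Consider the following three events.
\begin{enumerate}
\item[(i)] $|Z_j|\le2\sqrt{\ln N}$ for all $j$.
\item[(ii)] $|V-\E V|\le6\sqrt k$.
\item[(iii)] The excesses of the $r$ levels sum to at most $5rL$.
\end{enumerate}
They fail with probabilities at most $2/N$, $2/9$ and $1/5$, by the union bound, Chebyshev's inequality and Markov's inequality respectively. So all three hold with probability at least $1/2$. Assume that they do.

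\emph{Distortion.} By (i), $|\xi_j|\le B$. By the choice of $r$, the cell $I_{H_j}$ then has length at most $N^{-2}$ and lies in $[-B-1,B+1]$. On this interval $|D_j'|=O(\sqrt{\log N})\le N$, so $D_j$ varies by at most $1/N$ on the cell. Hence $\bar V=\sum_jD_j(\bar\xi_{H_j})$ satisfies
\[
|\bar V-N|\le6\sqrt k+3\le7\sqrt k\le N/2 .
\]
Since $\|y'\|^2=s^2b\bar V$,
\begin{equation}\label{eq:newrho}
\rho(y')=k-g+\frac N2\ln\frac{\bar V}N .
\end{equation}
We have $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$, so the last term is at most $7\sqrt k$ in absolute value. As $k-g=7\sqrt k$, it follows that $0\le\rho(y')\le14\sqrt k\le15\sqrt\rho$.

\emph{Length.} The ratio of the density of $\mathcal N(av_j,b)$ to $\varphi$ is
\[
b^{-1/2}\exp\Big(\frac{v_j^2}2-\frac{D_j(x)}2\Big),
\]
and $2^r\nu_j(H_j)$ is an average of this ratio over $I_{H_j}$. Therefore
\[
\imath\ln2\le g+\frac{N-\bar V}2+\frac12
\le g-\frac N2\ln\frac{\bar V}N+\frac12
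=k-\rho(y')+\frac12\le\rho-\rho(y')+\frac32 ,
\]
where we used $\ln x\le x-1$ and \eqref{eq:newrho}. By (iii), $|c|\le\lceil2\log N\rceil+\imath+5rL$. Since $rL\ge2\log N+4$, this proves \eqref{eq:accept}.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:trade}}\label{app:trade}
\begin{IEEEproof}
Take $\ell=\lfloor2^{\omega_N}\rfloor\le w$. Then $\kappa(\ell)\log N=O(\omega_N)$, so $L=2^{O(\omega_N)}\sqrt{N/w}$.

We first reduce to finitely many inputs. Rescale so that $\Delta=(1+1/N)^2$, and replace $K$ by $4K$. Round each coordinate of $y$ towards zero to a multiple of $1/N$. This does not increase $\|y\|$, and it moves $y$ by at most $\sqrt N/N$. It is therefore enough to reproduce the rounded vector within distance $\sqrt N$. The rescaling adds $O(1)$ bits to the bound of Lemma \ref{lem:loop}. There are $2^{O(N\log N)}$ rounded vectors.

A \emph{bundle} consists of independent random orderings for all possible leaves in $Sr$ calls of the binary coder. A \emph{run} executes the encoder of Section \ref{sec:quant} with one attempt per stage, using a new part of the bundle for each stage, and aborts if a stage is not accepted. Fix a rounded input. By Lemmas \ref{lem:stage} and \ref{lem:loop}, a run succeeds with probability at least
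\[
\pi_0=2^{-S}=\Omega(1/\log N),
\]
over the bundle and the encoder's coins.

Let the table consist of $N^2$ independent bundles. For the fixed input, each bundle determines a probability of success over the encoder's coins. These probabilities are independent random variables in $[0,1]$ with mean at least $\pi_0$. By Hoeffding's inequality, their average is below $\pi_0/2$ with probability at most $\exp(-N^2\pi_0^2/2)$. A union bound over the rounded inputs shows that, with probability at least $1-2^{-N}$, the average is at least $\pi_0/2$ for every input. Fix such a table.

The encoder picks a bundle uniformly at random and performs a run, and it repeats this until a run succeeds. It then writes the index of the bundle, with $\lceil2\log N\rceil$ bits, followed by the description. The expected number of runs is $O(\log N)$ for every input. By Lemma \ref{lem:loop}, the length is at most
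\[
\frac N2\log\frac{\sigma^2}\Delta+O(SL\log N)=\frac N2\log\frac{\sigma^2}\Delta+2^{O(\omega_N)}\sqrt{N/w}.
\]
The size of the table and the expected running time are $2^{O(w)}N^{O(1)}$. This is $2^{O(w)}$, because $w\ge\log N$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{LSL} L.~Liu, J.~Shi, and C.~Ling, ``Polar lattices for lossy compression,'' arXiv:1501.05683.
\bibitem{Rogers} C.~A. Rogers, ``Covering a sphere with spheres,'' \emph{Mathematika}, vol.~10, 1963.
\bibitem{Arikan} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{KU} S.~B. Korada and R.~Urbanke, ``Polar codes are optimal for lossy source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{LLLB} L.~Liu, S.~Lyu, C.~Ling, and B.~Bai, ``On the quantization goodness of polar lattices,'' arXiv:2405.04051.
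\bibitem{HAU} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{WLVG} H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys, ``Sub-4.7 scaling exponent of polar codes,'' arXiv:2204.11683.
\bibitem{GB} D.~Goldin and D.~Burshtein, ``Improved bounds on the finite length scaling of polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{FT} S.~L. Fong and V.~Y.~F. Tan, ``Scaling exponent and moderate deviations asymptotics of polar codes for the AWGN channel,'' arXiv:1706.02458.
\bibitem{FHMV} A.~Fazeli, S.~H. Hassani, M.~Mondelli, and A.~Vardy, ``Binary linear codes with optimal scaling: Polar codes with large kernels,'' arXiv:1711.01339.
\bibitem{GRY} V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar{\i}kan meets Shannon: Polar codes with near-optimal convergence to channel capacity,'' arXiv:1911.03858.
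\bibitem{WD} H.-P. Wang and I.~M. Duursma, ``Polar codes' simplicity, random codes' durability,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{Wang} H.-P. Wang, ``Complexity and second moment of the mathematical theory of communication,'' Ph.D. dissertation, Univ. of Illinois Urbana-Champaign, 2021, arXiv:2107.06420.
\bibitem{PolarSim} S.~M. Sriramu, R.~Barsz, E.~Polito, and A.~B. Wagner, ``Fast channel simulation via error-correcting codes,'' in \emph{Proc. NeurIPS}, 2024.
\bibitem{SoftBinary} E.~Ozyilkan, S.~M. Sriramu, E.~Erkip, A.~B. Wagner, and J.~Ball\'e, ``SoftBinary coding: A new information-theoretic neural compression paradigm,'' arXiv:2606.29578.
\bibitem{ZL1} J.~Zhao and C.~T. Li, ``Rejection-sampled linear codes for lossy compression and channel simulation,'' arXiv:2506.09239.
\bibitem{ZL2} J.~Zhao and C.~T. Li, ``Finite BSC-decomposition of binary-input symmetric-output channels and applications to channel simulation,'' arXiv:2610.25794.
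\bibitem{VST} R.~Venkataramanan, T.~Sarkar, and S.~Tatikonda, ``Lossy compression via sparse linear regression: Computationally efficient encoding and decoding,'' arXiv:1212.1707.
\bibitem{NW} A.~No and T.~Weissman, ``Rateless lossy compression via the extremes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{KW} Y.~Kochman and G.~W. Wornell, ``Excess distortion in lossy compression: Beyond one-shot analysis,'' in \emph{Proc. Allerton Conf.}, 2015.
\bibitem{Marton} K.~Marton, ``Error exponent for source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, 1974.
\bibitem{IK} S.~Ihara and M.~Kubo, ``Error exponent for coding of memoryless Gaussian sources with a fidelity criterion,'' \emph{IEICE Trans. Fundamentals}, vol.~E83-A, 2000.
\bibitem{Tan} V.~Y.~F. Tan, ``Moderate-deviations of lossy source coding for discrete and Gaussian sources,'' arXiv:1111.2217.
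\bibitem{IngK} A.~Ingber and Y.~Kochman, ``The dispersion of lossy source coding,'' arXiv:1102.2598.
\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{Neal} R.~M. Neal, ``Slice sampling,'' \emph{Ann. Statist.}, vol.~31, 2003.
\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd~ed. Springer, 1998.
\bibitem{Newman} I.~Newman, ``Private vs. common random bits in communication complexity,'' \emph{Inf. Process. Lett.}, vol.~39, 1991.
\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. STOC}, 1989.
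\end{thebibliography}

\end{document}
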